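# THE DIMENSION OF THE QUASIPERIODIC SET IN PIECEWISE LINEAR MODELS OF MODE LOCKING

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the set $E$ of bare frequencies for which a circle homeomorphism with two slopes $S>1>s>0$ has irrational rotation number. Campbell, Galeeva, Tresser and Uherka proved that $E$ has dimension zero in the critical case $s=0$, and conjectured that it has positive measure otherwise. We give a closed formula for the length of every mode-locking interval, for all slopes. With $\varepsilon=\log(S/s)$, we deduce that the Hausdorff and upper box dimensions of $E$ (1) lie strictly between $1/2$ and $1$; (2) equal $1-\varepsilon/2\pi^2+O(\varepsilon^2\log^2\varepsilon)$ near the rigid rotations; and (3) tend to $1/2$ at the critical line, where they jump to $0$.

## 1. Introduction.

A periodically driven oscillator tends to lock onto a rational multiple of the driving frequency. In the simplest models its phase advances by a circle map $x\mapsto\varphi(x)+t$, and the rotation number, as a function of $t$, is a devil's staircase. Removing the steps leaves the set $E$ of quasiperiodic parameters.

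The size of $E$ depends on the singularities of the map. For smooth diffeomorphisms it has positive measure [Ar], [He1]. For smooth critical maps it has zero measure [Sw], and Hausdorff dimension at least $1/3$ and less than $1$ [GS]; computations give about $0.87$ [JBB]. It also has zero measure for piecewise smooth maps with a single corner [VK].

The two-slope *tip maps* were proposed in [CGTU] as a solvable model. That paper computes all the steps on the critical line, and its Theorem 5 shows that $E$ has box dimension zero there. Below the critical line the authors conjectured that $E$ has positive measure, and singled this out as their main open problem.

Ghazouani [Gh] showed that the measure is zero for almost every pair of slopes. Karimov and Ibragimova [KI] recently proved this for every pair with $Ss=1$, and gave a recursion for the steps in that case. We know of no earlier estimate of the dimension below the critical line.

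Here we extend both the formula for the steps and the dimension theorem of [CGTU] to the whole subcritical region. For all slopes,
$$\tfrac12<\dim_HE\le\overline{\dim}_BE<1 .$$
Our main point is that both bounds are sharp. Both dimensions are
$$1-\frac{\varepsilon}{2\pi^2}+O(\varepsilon^2\log^2\varepsilon)\quad\text{as }\varepsilon=\log(S/s)\to0,$$
and both tend to $1/2$ as $\varepsilon\to\infty$. These estimates are uniform in the remaining parameter.

The comparison of $E$ with the limit set of a Kleinian group is due to Ghazouani [Gh]. In that comparison our lower bound corresponds to Beardon's theorem on groups with a cusp [Be], although no group is assumed here. Our expansion is similar in spirit to Hensley's for bounded continued fractions [Hen]. The weights in §6 and §7 play the role of the height functions of [EMM].

In §2 and §3 we describe the maps and some arithmetic quantities. In §4 we compute the steps, and in §5 we relate them to the box dimension. We treat the neighborhood of the rotation line in §6, and the value $1/2$ in §7. In §8 we identify $E$ when $Ss=1$, and §9 lists open problems. Appendix A contains the background results, which carry letters.

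## 2. The maps.

A tip map has slope $s$ on an arc of length $\delta\in(0,1)$ and slope $S$ elsewhere, with $s\delta+S(1-\delta)=1$. The *rotation line* is $S=1$. The *critical line* is $S=S_c=1/(1-\delta)$, where $s=0$. We assume $1<S<S_c$.

With the origin at a corner, the lifts are $F_t=\varphi+t$. Here $\varphi(0)=0$, $\varphi(x+1)=\varphi(x)+1$, and $\varphi$ has slope $s$ on $[0,\delta]$ and slope $S$ on $[\delta,1]$. In the notation of [CGTU], $t=\Omega+(S-1)(1-\delta)/2$. We set
$$\lambda=S/s,\qquad \varepsilon=\log\lambda,\qquad \beta=\log S/\log\lambda ,$$
so that $S=\lambda^\beta$ and $s=\lambda^{\beta-1}$. The pair $(\lambda,\beta)$ ranges over $(1,\infty)\times(0,1)$. For fixed $\delta$, $\lambda$ goes from $1$ to $\infty$ as $S$ goes from $1$ to $S_c$.

Let $\rho(t)$ be the rotation number of $F_t$. For rational $v$, the *tongue* $L_v=\rho^{-1}(v)$ is a closed interval, possibly a point, and $t_v$ denotes its left end. Finally,
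$$E=\{t\in[0,1]:\rho(t)\notin\mathbb Q\}.$$

## 3. Some arithmetic quantities.

Fractions are in lowest terms. Two fractions $v=p/q<v'=p'/q'$ are *Farey neighbors* if $qp'-pq'=1$. We then write $mv+nv'$ for $(mp+np')/(mq+nq')$. We denote by $\|y\|$ the distance from $y$ to $\mathbb Z$.

For $v=p/q$, let
$$y_v=\lceil q\beta\rceil-q\beta,\qquad D_k=\#\{0\le j<k:\ jp/q \bmod 1\in[0,\beta)\}-k\beta .$$
Thus $D_k$ is the discrepancy of the rotation by $v$, and $D_q=y_v$. Also $y_{mv+nv'}\equiv my_v+ny_{v'} \pmod 1$. Put
$$Z_v=\sum_{k=1}^q\lambda^{D_k},\qquad Y_v=\sum_{k=1}^q\lambda^{y_v-D_k},\qquad H_v=h_v^2=\sum_{j,k=1}^q\lambda^{D_j-D_k}=\lambda^{-y_v}Y_vZ_v .$$
Let $\kappa_v=\kappa(y_v)$, where
$$\kappa(y)=\frac{(\lambda^y-1)(\lambda^{1-y}-1)}{\lambda-1}=\frac{(1-\lambda^{-y})(1-\lambda^{y-1})}{1-\lambda^{-1}}.$$
For $y\in[0,1]$ we have
$$(1-\lambda^{-\|y\|})^2\le\kappa(y)\le\min\bigl(\varepsilon\|y\|,\ \tanh(\varepsilon/4)\bigr),\tag{1}$$
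and $\kappa(y)=\varepsilon y(1-y)(1+O(\varepsilon))$ as $\varepsilon\to0$.

## 4. Lengths of the tongues and of the gaps.

In this section $v<v'$ are Farey neighbors and $v''=v+v'$. Primes indicate the fraction to which a quantity belongs.

**Theorem 1: Exact lengths.** *Let $G$ be the distance between $L_v$ and $L_{v'}$. Then:*

*(i)* $|L_v|=\kappa_v/H_v$.

*(ii)* $(G+|L_v|)(G+|L_{v'}|)=1/(HH')$.

*(iii)* $H''=H+H'+b_*/G+HH'G/b_*$, *for some* $b_*$ *with* $1\le b_*\le1+\min(\kappa,\kappa')$.

**Proof of Theorem 1.** Let $n_k$ be the integer with $kp/q-n_k\in[\beta-1,\beta)$, and put
$$N_v=\sum_{k=1}^q\lambda^{D_k}(n_k-n_{k-1}),\qquad X_v=(Z_v,N_v),\qquad \Delta=ZN'-Z'N .$$
With $a=\lambda^{y}$ and $a'=\lambda^{y'}$, define
$$e=a\kappa=\frac{(a-1)(\lambda-a)}{\lambda-1},\qquad b=1+\frac{(a-1)(a'-1)}{\lambda-1},\qquad c=aa'-\lambda(b-1).$$
Expansion gives $bc+ee'=aa'$. We use three lemmas, proved below.

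**Lemma 1′: Left ends.** $t_v=N_v/Z_v$.

**Lemma 1″: Farey recursion.** *If $y+y'<1$ (case I), then*
$$a''=aa',\qquad X''=X+aX',\qquad Y''=a'Y+Y'.$$
*If $y+y'\ge1$ (case II), then*
$$a''=aa'/\lambda,\qquad X''=X'+(a'/\lambda)X,\qquad Y''=Y+(a/\lambda)Y'.$$

**Lemma 1‴: Two linear relations.** $\Delta Y=bZ+eZ'$ *and* $\Delta Y'=cZ'-e'Z$.

The lemmas give
$$t_{v'}-t_v=\frac{\Delta}{ZZ'}=\frac{e}{YZ}+\frac{b}{YZ'}.$$
Replace $v'$ by $nv+v'$ and let $n\to\infty$. Then $Z'\to\infty$ by Lemma 1″, $b$ stays bounded, and $t_{v'}$ tends to the right end of $L_v$ by Theorem A. Hence $|L_v|=e/(YZ)$, which is (i), and $G=b/(YZ')$.

Next, $G+|L_v|=\Delta/(ZZ')$, and
$$G+|L_{v'}|=\frac{bY'+e'Y}{YY'Z'}=\frac{bc+ee'}{\Delta YY'}=\frac{aa'}{\Delta YY'}.$$
Multiplying these gives (ii).

For (iii), expand $H''=Y''Z''/a''$ by Lemma 1″. This gives $H+H'$ and two cross terms whose product is $HH'$. One cross term is $b_*/G$, with $b_*=b$ in case I and $b_*=\lambda b/(aa')$ in case II. In both cases
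$$b_*=1+\frac{(\lambda^z-1)(\lambda^{z'}-1)}{\lambda-1},$$
where $(z,z')$ is $(y,y')$ or $(1-y,1-y')$ respectively. Since $z+z'\le1$, the bounds on $b_*$ follow.

(**Q.E.D.** Theorem 1.)

**Proof of Lemma 1′.** At $t=t_v$, the map $g=F_t^q-p$ satisfies $g\le \mathrm{id}$ and has a fixed point. If $g\ne\mathrm{id}$, its slope decreases at a boundary point of its fixed set. The orbit of that point must contain the corner $0$, the only place where the slope of $F_t$ decreases. So $0$ is periodic in all cases.

Let $m$ be the number of points of its orbit in $[0,\delta)$. Let $I$ be the arc from $0$ to the next point of the orbit. The first $q$ images of $I$ tile the circle, and $g(I)=I$. The slope of $g$ at the left end of $I$ is $\lambda^{q\beta-m}$.

If $\delta$ is on the orbit, this slope is constant on $I$, so $m=q\beta$. Otherwise it changes exactly once, to $\lambda^{q\beta-m+1}$, so $m-1<q\beta<m$. Thus $m=\lceil q\beta\rceil$.

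The orbit is ordered like that of the rotation by $p/q$. Therefore $z_k=F_t^k(0)-n_k$ lies in $[0,\delta)$ when $kp/q-n_k\ge0$, and in $[\delta-1,0)$ otherwise. It follows that
$$\lambda^{D_{k+1}}z_{k+1}=\lambda^{D_k}z_k+\lambda^{D_{k+1}}(t-n_{k+1}+n_k).$$
Sum over $0\le k<q$ and use $z_0=z_q=0$.

(**Q.E.D.** Lemma 1′.)

**Proof of Lemma 1″.** Put $m=\lceil q\beta\rceil$. The integer $n_k$ is determined by the condition $i_k:=kp-n_kq\in[m-q,m-1]$. The time $k$ is counted in the discrepancy exactly when $i_k\ge0$.

In case I, $m''=m+m'$. For $0\le k\le q$,
$$kp''-n_kq''=i_k+\frac{q'i_k+k}{q}.$$
The last term is an integer in $[q'(\beta-1),q'\beta+1)$, hence in $[m'-q',m']$. So the sum lies in $[m''-q'',m''-1]$, and it is non-negative exactly when $i_k$ is. The same argument applies, for $0\le k\le q'$, to
$$(q+k)p''-(p+n'_k)q''=i'_k+\frac{qi'_k+(q'-k)}{q'}.$$
Thus the increments of $n_k$ and $D_k$ for $v''$ are those of $v$ followed by those of $v'$.

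In case II, $m''=m+m'-1$. We use instead
$$kp''-n'_kq''=i'_k+\frac{qi'_k-k}{q'},\qquad (q'+k)p''-(p'+n_k)q''=i_k+\frac{q'i_k-(q-k)}{q},$$
for $0\le k\le q'$ and $0\le k\le q$ respectively. The last terms are integers in $[m-q-1,m-1]$ and $[m'-q'-1,m'-1]$, so both sums lie in $[m''-q'',m''-1]$.

The signs agree with those of $i'_k$ and $i_k$, except at time $q'$, where the value is $-1$. So the increments are those of $v'$ followed by those of $v$, with one count missing: $D''_{q'+k}=y'-1+D_k$ for $1\le k\le q$.

In each case the formulas follow by splitting the defining sums.

(**Q.E.D.** Lemma 1″.)

**Proof of Lemma 1‴.** For consecutive integers, $a=a'=Z=Z'$, $Y=Y'=1$ and $\Delta=a^2$. The relations then read $b+e=c-e=a$, which holds. Every other pair is obtained by repeatedly passing from $(v,v')$ to $(v,v'')$ or $(v'',v')$.

Mark the quantities of these two pairs by $L$ and $R$. The first two rows of the following table come from Lemma 1″. The others are checked by substituting $a''$ in the definitions.

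| | case I | case II |
|---|---|---|
| $\Delta_L$ | $a\Delta$ | $\Delta$ |
| $\Delta_R$ | $\Delta$ | $a'\Delta/\lambda$ |
| $b_L$ | $ab-e$ | $b-a'e/\lambda$ |
| $b_R$ | $a'b-e'$ | $b-ae'/\lambda$ |
| $c_L$ | $c+a'e$ | $e+ac/\lambda$ |
| $c_R$ | $c+ae'$ | $e'+a'c/\lambda$ |
| $e''$ | $c_L-ab_R$ | $a'c_L/\lambda-b_R$ |

In both cases, the relations for $(v,v')$ give $\Delta Y''=b_RZ+c_LZ'$. Eliminating $Z'$ by the recursion for $Z''$ gives
$$\Delta_LY=b_LZ+eZ'',\qquad \Delta_LY''=c_LZ''-e''Z.$$
Eliminating $Z$ gives
$$\Delta_RY''=b_RZ''+e''Z',\qquad \Delta_RY'=c_RZ'-e'Z''.$$

(**Q.E.D.** Lemma 1‴.)

**Remarks.**

- The periodicity of a corner at $t_v$ is used in [CGTU]. For $Ss=1$, the count $m$ is found in [KI].
- $L_{p/q}$ is a point exactly when $q\beta\in\mathbb Z$. These are the nodes of the Arnold sausages.
- Letting $s\to0$ with $S$ fixed in (i) gives $(S-1)^2/(S(S^q-1))$, the critical formula of [CGTU].
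- For $S=1/s=2$ we have $\kappa(1/2)=1/3$, $H_{1/3}=10$ and $H_{2/5}=28$. This gives the lengths $1/30$ and $1/84$ found in [KI].

## 5. Cylinders and the box dimension.

A *word* is a finite, possibly empty, sequence $A=(j_1,\dots,j_n)$ of positive integers. Its convergents are
$$v_{-1}=1/0,\qquad v_0=0/1,\qquad v_k=j_kv_{k-1}+v_{k-2}.$$
We set $h_{1/0}=y_{1/0}=0$. We write $u=v_n$ and $u_-=v_{n-1}$, and $q_A$ for the denominator of $u$. Each fraction in $[0,1]$ is $u$ for one or two words. If $B$ has last convergent $n/m$, then the concatenation $AB$ has last convergent $mu+nu_-$. In particular $q_{AB}\ge q_Aq_B$.

The *cylinder* $J_A$ is the closed gap between $L_u$ and $L_{u+u_-}$, and $G_A$ is its length. It consists of the cylinders $J_{Aj}$ for $j\ge1$, the tongues $L_{ju+u_-}$ for $j\ge2$, and one end point. Two cylinders are nested or have disjoint interiors.

Theorem 1(iii) gives
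$$h_{v+v'}\ge h_v+h_{v'}.\tag{2}$$
So $h_{p/q}\ge q$, and along any word $h_{v_{k+2}}\ge2h_{v_k}$.

**Lemma 2′: Distortion.** *With $C$ depending only on an upper bound for $\lambda$, every word satisfies*
$$h_{ju+u_-}=(jh_u+h_{u_-})\exp\gamma_j,\qquad 0\le\gamma_j\le C\varepsilon\,(j\|y_u\|+\|y_{u_-}\|),\tag{3}$$
$$1\le (G_Ah_uh_{u+u_-})^{-1}\le1+C\varepsilon,\qquad C^{-1}\le G_AH_u\le1.\tag{4}$$

**Proof of Lemma 2′.** Take Farey neighbors, in either order, with $r=h'/h\ge1$. Put $g=Ghh'$. Theorem 1(ii) reads $(g+\kappa r)(g+\kappa'/r)=1$, whence
$$1\le\frac1g\le\frac{1+\kappa r+\kappa'/r}{1-\kappa\kappa'}.\tag{5}$$
By (1), it follows that $1\le b_*/g\le1+C(\kappa r+\kappa'/r)$. Theorem 1(iii) reads
$$H''=(h+h')^2+hh'\,(b_*/g+g/b_*-2),$$
so
$$h''\le(h+h')\bigl(1+C(\kappa+\kappa'/r^2)\bigr).$$

Apply this to $(u_-,u)$, and then to $(u,iu+u_-)$ for $1\le i<j$. For the empty word the first step is an equality. For the later pairs, $r\ge i$ and $\kappa'\le\varepsilon(i\|y_u\|+\|y_{u_-}\|)$. This proves (3).

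For the pair $(u,u+u_-)$ we now have $r\le C$, so (5) gives (4).

(**Q.E.D.** Lemma 2′.)

In particular nested cylinders shrink to points, and $E$ corresponds bijectively to the set of infinite words. Define
$$d(\lambda,\beta)=\inf\Bigl\{d:\sum_{0\le v\le1}H_v^{-d}<\infty\Bigr\}.$$
By (4), this is also the exponent of convergence of $\sum_AG_A^d$.

**Theorem 2: The box dimension as an exponent of convergence.** *The number $d(\lambda,\beta)$ is non-increasing in $\lambda$. If it is less than $1$, it equals $\overline{\dim}_BE$.*

**Proof of Theorem 2.** The first statement holds because $H_v=\sum_{j,k}\cosh\varepsilon(D_j-D_k)$.

Let $d(\lambda,\beta)<d<1$. Then $\sum_AG_A<\infty$, so $E$ has zero measure. As in [BT], the $r$-neighborhood of $E$ therefore has measure at most
$$2r+\sum_v\min(|L_v|,2r)\le2r+(2r)^{1-d}\sum_vH_v^{-d}.$$
Thus $\overline{\dim}_BE\le d$.

Conversely, consider the cylinders with $r\le G_A<2r$. A nested chain of them has bounded length, by (2) and (4). The maximal ones have disjoint interiors, and each meets $E$. So their total number is at most a constant times the number of intervals of length $r$ needed to cover $E$. Summing over dyadic $r$ gives $\sum_AG_A^d<\infty$ for every $d>\overline{\dim}_BE$.

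(**Q.E.D.** Theorem 2.)

## 6. Results near the rotation line.

In this section $\varepsilon$ is small, $\ell=\log(1/\varepsilon)$, and all constants are absolute.

**Theorem 3: The dimension to first order.** *There is $K$ such that, for all small $\varepsilon$ and all $\beta$,*
$$1-\frac{\varepsilon}{2\pi^2}-K\varepsilon^2\ell^2\le\dim_HE\le\overline{\dim}_BE\le1-\frac{\varepsilon}{2\pi^2}+K\varepsilon^2\ell^2 .$$

The idea is to compare the length that a cylinder loses to tongues with the change of scale on passing to its subcylinders. The loss is abnormally small when $y_u$ and $y_{u_-}$ are both near integers, and we correct for this with a weight.

**Proof of Theorem 3.** For a word $A$, let $x=x_A\in[0,1]$ be the ratio of the denominators of $u_-$ and $u$. Put $\theta_v=y_v(1-y_v)$, and
$$M_A=\max(\|y_u\|,\|y_{u_-}\|),\qquad w_j=\frac{1+x}{(j+x)(j+1+x)},\qquad \Lambda_A=(1+x)\sum_{j\ge2}\frac{\theta_{ju+u_-}}{(j+x)^2}.$$
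We have $\sum w_j=1$ and $w_j\le1/2$. Since $u,u_-$ form a basis of $\mathbb Z^2$ and $\beta\notin\mathbb Z$, we have $M_A>0$. Also $|\log(M_{Aj}/M_A)|\le\log(j+1)$. The arithmetic input, proved below, is the following.

**Lemma 3′: An exact balance.** *There are numbers $U_A=\pi^{-2}\log(1/M_A)+O(1)$ such that, for every word $A$,*
$$\Lambda_A=\sum_jw_j\Bigl(\frac1{2\pi^2}\log\frac1{w_j}+U_{Aj}-U_A\Bigr).$$

Note that $|U_{Aj}-U_A|\le C\log(j+1)$.

*Step 1: the balance for the true lengths.* Put $\xi_A=h_{u_-}/h_u$. By (3),
$$\xi_{Aj}=\frac1{j+\xi_A}+O(\varepsilon),\qquad\text{while}\qquad x_{Aj}=\frac1{j+x_A}.$$
Each map $x\mapsto1/(j+x)$ is $1$-Lipschitz on $[0,1]$, and a composition of two of them contracts by a factor $1/4$. Since $\xi_\emptyset=x_\emptyset=0$, we get $\xi_A=x_A+O(\varepsilon)$.

Now (3), (4) and Theorem 1(i) give, with $0\le\gamma_j\le C\varepsilon j$,
$$P_j:=\frac{G_{Aj}}{G_A}=w_j\,e^{-2\gamma_j}(1+O(\varepsilon)),\qquad \frac{|L_{ju+u_-}|}{G_A}=\frac{\varepsilon(1+x)\theta_{ju+u_-}}{(j+x)^2}\,e^{-2\gamma_j}(1+O(\varepsilon)).$$
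In particular $P_j\le\min(2/3,Cj^{-2})$. Summing the tongues gives
$$1-\sum_jP_j=\varepsilon\Lambda_A+O(\varepsilon^2\ell).$$

Replace $w_j$ by $P_j$ in the sums $\sum w_j\log(1/w_j)$ and $\sum w_j(U_{Aj}-U_A)$. A term with $j\le1/\varepsilon$ changes by $O(\varepsilon j^{-1}\log(j+1))$. A term with $j>1/\varepsilon$ is $O(j^{-2}\log j)$ both before and after. So each sum changes by $O(\varepsilon\ell^2)$, and Lemma 3′ gives
$$1-\sum_jP_j=\varepsilon\sum_jP_j\Xi_j+O(\varepsilon^2\ell^2),\qquad \Xi_j=\frac1{2\pi^2}\log\frac1{P_j}+U_{Aj}-U_A .\tag{6}$$
Here $|\Xi_j|\le C\log(1/P_j)$, and $\sum_jP_j^{3/4}\log^2P_j\le C$.

*Step 2: the upper bound.* By Taylor's formula and (6),
$$\sum_jP_j\exp(\varepsilon\Xi_j)=1+O(\varepsilon^2\ell^2).$$
Let $d=1-\varepsilon/2\pi^2+K\varepsilon^2\ell^2$ and $W_A=G_A^d\exp(\varepsilon U_A)$. If $K$ is large enough, then
$$\sum_j\frac{W_{Aj}}{W_A}\le(2/3)^{K\varepsilon^2\ell^2}\sum_jP_j\exp(\varepsilon\Xi_j)\le \exp(-\varepsilon^2).$$
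So $\sum_AW_A<\infty$. As $U_A$ is bounded below, $d(\lambda,\beta)\le d$. For small $\varepsilon$ we have $d<1$, and Theorem 2 applies.

*Step 3: the lower bound.* Build a random sequence of words $A_0=\emptyset,A_1,\dots$ by appending the letter $j$ with probability $P_j/\sum_iP_i$. Let $\nu$ be the resulting measure on $E$, and write $G_n,U_n$ for $G_{A_n},U_{A_n}$.

At each step, $\log(\nu(J_A)/G_A)$ increases by $-\log\sum_jP_j$. By (6), this is $\varepsilon$ times the conditional mean of $\Xi_j$, up to $O(\varepsilon^2\ell^2)$. The $\Xi_j$ have uniformly bounded conditional second moments, and their sum along the sequence telescopes. The strong law for martingales therefore gives, almost surely,
$$\log\nu(J_{A_n})=\Bigl(1-\frac\varepsilon{2\pi^2}\Bigr)\log G_n+\varepsilon U_n+O(n\varepsilon^2\ell^2)+o(n).\tag{7}$$

We claim that $U_n=o(n)$ almost surely. By Step 1 and Lemma 3′, the conditional mean of $U_{n+1}-U_n$ is at most
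$$\Lambda_{A_n}-\frac{\log2}{2\pi^2}+O(\varepsilon\ell^2).$$
Moreover $\Lambda_A\le C\sum_jj^{-2}\min(1,jM_A)$. So this mean is always bounded above, and it is negative when $M_{A_n}\le M_0$, for some absolute $M_0>0$.

Let $m\le n$ be the last time at which $M_{A_m}>M_0$, with $m=0$ if there is none. Then $U_m\le\max(U_0,C)$. The difference $U_n-U_m$ is at most a constant plus the increment of a martingale between the times $m$ and $n$. That increment is $o(n)$ by the strong law, which proves the claim.

Finally, $G_n\le(2/3)^n$. By the second moment bound and the Borel–Cantelli lemma, $\log(G_n/G_{n+1})=o(n)$ almost surely. Now (7) and Theorem B give the lower bound.

(**Q.E.D.** Theorem 3.)

**Proof of Lemma 3′.** Fix $A$, and write $y=y_u$, $y_-=y_{u_-}$, $M=M_A$. For $Q>0$ and real $\alpha,\alpha_-$, set
$$\Phi_Q(\alpha,\alpha_-)=(1+x)\sum_{0<n<m\le Q}\frac{\cos2\pi(m\alpha+n\alpha_-)}{(m+nx)^2}.$$
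For $Q\ge1$, comparison with an integral gives $\Phi_Q(0,0)=\log Q+O(1)$. We also have
$$\Phi_Q(y,y_-)=\min(\log Q,\log(1/M))+O(1).\tag{8}$$
Indeed, for $m\le1/M$ the cosine is $1+O(mM)$, and these errors add up to $O(1)$. In a dyadic block $P<m\le2P$ with $P\ge1/M$, sum by parts in the variable whose frequency is at distance $M$ from $\mathbb Z$. The block contributes $O(1/(PM))$, and these terms also add up to $O(1)$.

Let $I_A=1/(q_A^2(1+x))$ be the distance between $u$ and $u+u_-$. Define
$$T_A(R)=\frac1{I_A}\sum\frac{\theta_v}{q^2},$$
summed over the fractions $v=p/q$ strictly between $u$ and $u+u_-$ with $q\le R$. These fractions are the $mu+nu_-$ with coprime $0<n<m$.

Suppose $Q=R/q_A\ge1$. Replacing the condition $m+nx\le Q$ by $m\le Q$ costs $O(1)$. We use Möbius inversion and the Fourier series
$$z(1-z)=\frac16-\frac1{\pi^2}\sum_{k\ge1}\frac{\cos2\pi kz}{k^2}\qquad(0\le z\le1).$$
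They give
$$T_A(R)=\sum_{i\ge1}\frac{\mu(i)}{i^2}\Bigl(\frac16\Phi_{Q/i}(0,0)-\frac1{\pi^2}\sum_{k\ge1}\frac{\Phi_{Q/i}(iky,iky_-)}{k^2}\Bigr)+O(1).$$
Since $\Phi_{Q/i}-\Phi_Q=O(1+\log i)$ uniformly, we may replace $Q/i$ by $Q$. Now $\sum\mu(i)/i^2=6/\pi^2$, and $\sum_{i\mid r}\mu(i)=0$ for $r>1$. Hence
$$T_A(R)=\pi^{-2}\bigl(\Phi_Q(0,0)-\Phi_Q(y,y_-)\bigr)+O(1).$$
By (8),
$$V_A(R):=\pi^{-2}\log(R\sqrt{I_A})-T_A(R)=\pi^{-2}\min(\log Q,\log(1/M))+O(1).\tag{9}$$
By a diagonal argument, there is a sequence $R\to\infty$ along which $V_A(R)$ converges for every word $A$. Call the limit $U_A$. It has the required size.

We have $I_{Aj}=w_jI_A$. Splitting the interval between $u$ and $u+u_-$ at the fractions $ju+u_-$ gives
$$\Lambda_A(R)=\sum_jw_j\Bigl(\frac1{2\pi^2}\log\frac1{w_j}+V_{Aj}(R)-V_A(R)\Bigr),$$
where $\Lambda_A(R)$ is the part of $\Lambda_A$ with denominators at most $R$.

For $R\ge q_A$ we have $|V_{Aj}(R)|\le C\log((j+1)/M_A)$. This follows from (9) if $R\ge q_{Aj}$, and from $T_{Aj}(R)=0$ otherwise. Dominated convergence completes the proof.

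(**Q.E.D.** Lemma 3′.)

**Corollary 3″: The staircase is complete.** *For all $\lambda$ and $\beta$, $\overline{\dim}_BE=d(\lambda,\beta)<1$.*

Indeed, Step 2 gives $d(\lambda,\beta)<1$ for $\lambda$ near $1$, and $d(\lambda,\beta)$ is non-increasing in $\lambda$.

## 7. The value 1/2 and the critical line.

**Theorem 4: A lower bound for all slopes.** *For each $\lambda>1$ there is $d>1/2$ such that $\dim_HE\ge d$ for all $\beta$.*

Herman observed that a two-slope map whose corners lie on one orbit behaves like a rotation [He2]. The proof looks for many cylinders of small distortion near such maps.

**Proof of Theorem 4.** Constants depend only on $\lambda$. Given a word $A$, choose $\omega\in[-2,-1)$ and $\omega_-\in[4,5)$ congruent to $y_u$ and $y_{u_-}$ modulo $1$. Put $\zeta=-\omega/\omega_-\in(0,1/2]$. Then
$$\|y_{mu+nu_-}\|\le|m\omega+n\omega_-|\le5|n-m\zeta|.$$

For each prime $m\ge11$, let $n=\lfloor m\zeta\rfloor+4$. Then $0<n<m$ and $3<n-m\zeta\le4$. Let $B_m=(j_1,\dots,j_r)$ be the continued fraction of $n/m$ with $j_r\ge2$, and let $n_i/m_i$ be its convergents. For $0\le i<r$,
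$$|n_i-m_i\zeta|\le\frac1{m_{i+1}}+\frac{4m_i}m,\qquad j_{i+1}\le\frac{m_{i+1}}{m_i}.$$
Since $m_{i+2}\ge2m_i$, we obtain
$$\sum_{i<r}j_{i+1}\|y_{m_iu+n_iu_-}\|\le5\sum_{i<r}\Bigl(\frac1{m_i}+\frac{4m_{i+1}}m\Bigr)\le C.$$
Applying (3) along $B_m$ gives $h_{mu+nu_-}\le Cmh_u$. By (4), there is $c>0$ such that
$$G_{AB_m}\ge c\,G_A/m^2 .\tag{10}$$

No $B_m$ is a proper prefix of another $B_{m'}$. Otherwise we would have $m'\ge2m$ and $|n/m-n'/m'|\le1/m^2$, whereas
$$\frac nm-\frac{n'}{m'}>\frac3m-\frac4{m'}\ge\frac1m .$$
So the cylinders $J_{AB_m}$ have disjoint interiors.

The sum of the reciprocals of the primes diverges. Hence there are $P$ and $d>1/2$ such that $\sum(c/m^2)^d\ge1$, the sum being over the primes $11\le m\le P$.

Starting from the empty word, repeatedly pass from $A$ to $AB_m$, for these primes, with probability proportional to $G_{AB_m}^d$. By (10), the resulting measure satisfies $\nu(J_A)\le(G_A/G_\emptyset)^d$ at every stage, and successive lengths have bounded ratios. Theorem B applies.

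(**Q.E.D.** Theorem 4.)

**Theorem 5: The jump at the critical line.** *As $\lambda\to\infty$, $\dim_HE$ and $\overline{\dim}_BE$ tend to $1/2$, uniformly in $\beta$. In particular, for each $\delta$ they tend to $1/2$ as $S$ increases to $S_c$.*

**Proof of Theorem 5.** Fix $1/2<\sigma<d<1$. By Corollary 3″ and Theorem 4, it suffices to prove that $\sum_vH_v^{-d}<\infty$ for all $\beta$ when $\lambda$ is large. Constants $C$ depend only on $\sigma$. A number $\eta\le1/4$ will be chosen below.

*Step 1: growth of $H$.* By Theorem 1(ii),
$$G\cdot(G+\kappa/H+\kappa'/H')=\frac{1-\kappa\kappa'}{HH'}.$$
By Theorem 1(iii), $H''\ge1/G$. Hence
$$H''\ge\frac{\kappa\kappa'}{1-\kappa\kappa'}\max(H,H').$$
By (1), if $\|y\|,\|y'\|\ge\eta/2$, then $H''\ge K\max(H,H')$, where $K=K(\lambda,\eta)\to\infty$ as $\lambda\to\infty$. We assume $K\ge1$.

Along a word, let $\omega_k\in[-1/2,1/2)$ be congruent to $y_{v_k}$ modulo $1$. Suppose $k\ge1$ and $|\omega_k|\ge\eta$. Then one of the two neighbors $v_{k-1}$ and $v_k+v_{k-1}$ of $v_k$ has $\|y\|\ge\eta/2$. Using (2), we get
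$$H_{v_{k+2}}\ge H_{2v_k+v_{k-1}}\ge KH_{v_k}.$$

We sort the letters of a word into three kinds. The $k$-th letter is:

- *large* if $\max(|\omega_{k-1}|,|\omega_k|)\ge\eta$;
- *quiet* if it is not large and $\omega_k=j_k\omega_{k-1}+\omega_{k-2}$;
- a *carry* otherwise.

Suppose a word $A$ of length $n$ has $N(A)$ large letters. Then at least $N(A)/2-3$ indices $1\le k\le n-2$ have $|\omega_k|\ge\eta$, and at least half of these have the same parity. So $H_u\ge K^{(N(A)-6)/4}$.

We also have $H_u\ge q_A^2$. With $z=K^{-(d-\sigma)/4}$, it therefore suffices to prove
$$\sum_Aq_A^{-2\sigma}z^{N(A)}<\infty.\tag{11}$$

*Step 2: runs of quiet letters.* Put $\tau=2-2\sigma\in(0,1)$ and $\Psi_A=1+(\eta/M_A)^\tau$, with $M_A$ as in §6. Let $\omega,\omega_-$ be the last two values of $\omega_k$ along $A$.

Suppose a nonempty word $B$, with last convergent $n/m$, is quiet after $A$. Then $|m\omega+n\omega_-|<\eta$ and $0\le n\le m$. The number of such pairs with $m\le P$ is at most $C\min(P^2,\,P(1+\eta/M_A))$, and each pair comes from at most two words. Summing over dyadic $P$, and including the empty word, gives
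$$\sum_{B\text{ quiet after }A}q_B^{-2\sigma}\le C\Psi_A.\tag{12}$$

*Step 3: the other letters.* If $j$ is large after $A$, then $\Psi_{Aj}\le2$.

If $j$ is a carry, then $|\omega|<\eta$, and $\omega_+=j\omega+\omega_--i$ lies in $(-\eta,\eta)$ for some integer $i\ne0$. This forces $j|\omega|\ge|i|/4$.

For fixed $i$, the values $\omega_+$ lie in an arithmetic progression of step $|\omega|$, and $M_{Aj}=\max(|\omega|,|\omega_+|)$. Since $\tau<1$, the corresponding $\Psi_{Aj}$ add up to at most $C\eta/|\omega|$. So the carries contribute
$$\sum_{j\text{ carry}}j^{-2\sigma}\Psi_{Aj}\le C\sum_{i\ne0}\Bigl(\frac{|\omega|}{|i|}\Bigr)^{2\sigma}\frac\eta{|\omega|}\le C\eta .$$
Altogether, for every $A$,
$$\sum_{j\text{ large}}z\,j^{-2\sigma}\Psi_{Aj}+\sum_{j\text{ carry}}j^{-2\sigma}\Psi_{Aj}\le C(z+\eta).\tag{13}$$

*Step 4: summation.* Call a *block* a run of quiet letters, possibly empty, followed by one letter that is not quiet. Every word splits uniquely into blocks and a final quiet run.

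Let $\Sigma_i$ be the sum of $q_A^{-2\sigma}z^{N(A)}\Psi_A$ over the words made of exactly $i$ blocks. By (12), (13) and $q_{AB}\ge q_Aq_B$,
$$\Sigma_{i+1}\le C(z+\eta)\Sigma_i,\qquad\Sigma_0=\Psi_\emptyset<\infty.$$
Choose $\eta$ small and then $\lambda$ large, so that $C(z+\eta)<1$. These choices do not depend on $\beta$. By (12), the sum in (11) is at most $C\sum_i\Sigma_i<\infty$.

(**Q.E.D.** Theorem 5.)

## 8. Maps with reciprocal slopes.

For $w>2$, the *Hecke group* $\Gamma_w$ is generated by $z\mapsto z+w$ and $z\mapsto-1/z$.

**Theorem 6: A Hecke limit set.** *If $Ss=1$ and $w=\sqrt S+1/\sqrt S$, then the closure of $(E+\mathbb Z)\cup\{\infty\}$ is an affine image of the limit set of $\Gamma_w$.*

**Proof of Theorem 6.** Here $\beta=1/2$, $X_{n/1}=S(1,n)$ and $X_{1/2}=(S+1,S)$. The recursion for $X$ in Lemma 1″ extends to the pairs $(n/1,\,1/0)$ and $(-1/0,\,n/1)$ if we set $y_{\pm1/0}=0$, $X_{1/0}=(0,1)$ and $X_{-1/0}=(0,-S)$.

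The linear map $(Z,N)\mapsto(Z-(1+1/S)N,\ Z-N)$ acts as follows:
$$(X_{0/1},X_{1/2})\mapsto(X_{1/1},X_{1/0}),\qquad (X_{1/2},X_{1/1})\mapsto-S^{-1}(X_{-1/0},X_{0/1}).$$
Corresponding fractions have the same $y$, and the recursion depends only on $(y,y')$. Hence $f(t_v)=t_{\gamma(v)}$ for $v\in[0,1]$, where $t_\infty=\infty$ and
$$f(t)=\frac{1-t}{1-(1+1/S)t},\qquad \gamma(v)=\frac{1-v}{1-2v}.$$
Both maps are involutions, so this holds for all $v$.

The map $\gamma$ and the unit translation generate $\Gamma_0(2)$. Under this group, the orbit of $\infty$ consists of the fractions with even denominator. So the orbit of $\infty$ under $f$ and the unit translation consists of the corresponding $t_v$. Its closure is that of $(E+\mathbb Z)\cup\{\infty\}$.

In the coordinate $z=w\,(t-S/(S+1))$, these two maps are the generators of $\Gamma_w$. The closure of the orbit of the parabolic point $\infty$ is its limit set.

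(**Q.E.D.** Theorem 6.)

**Remarks.**

- A Möbius self-similarity of this family, without the identification of the group, is the main tool of [KI]. Modular curves arise in a related way for flat tori with two cone points [GP].
- Known estimates for Hecke groups now apply to $E$. For instance, when $s=1/S$ and $S+1/S=7$ we have $w=3$, and the bounds of [So] give $0.75065<\dim_HE<0.75322$.

## 9. Summary, Discussion, and Open Issues.

For each $\delta$, the dimension of $E$ starts from $1$ at the rotation line and stays strictly between $1/2$ and $1$. It approaches $1/2$ at the critical line, and on that line it is $0$ by [CGTU].

Theorem 3 also suggests why computations pointed to positive measure. The first-order codimension $\varepsilon/2\pi^2$ is only about $0.035$ for $S/s=2$. A set of such small codimension is hard to distinguish from one of positive measure using periods of a few hundred.

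Three questions remain open. First, we have not proved that the Hausdorff and box dimensions of $E$ coincide for all slopes. Second, both limiting laws are independent of $\beta$, but Theorem 1 shows that the arithmetic of $\beta$ governs the tongues. We do not know whether $d(\lambda,\beta)$ is constant on the irrational $\beta$, or whether it is continuous at the rational ones. Third, our exact formulas use the fact that there are only two corners, and we have no analogue of them for three or more.

## Appendix A: Background Material.

The following facts are classical (see [He2]).

**Theorem A.** *The function $\rho$ is continuous and non-decreasing. We have $\rho(t)<p/q$ exactly when $F_t^q(x)<x+p$ for all $x$. We have $\rho(t)=p/q$ exactly when $F_t^q(x)=x+p$ for some $x$. In that case the points $F_t^k(x)+n$ are ordered like the points $kp/q+n$.*

We use the mass distribution principle in the following form.

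**Theorem B.** *Let $\nu$ be a probability measure on $E$, and let $d>0$. Suppose that $\nu$-almost every $t$ lies in nested cylinders $J_n$ with $|J_n|\to0$,*
$$\frac{\log|J_{n+1}|}{\log|J_n|}\to1,\qquad \liminf_n\frac{\log\nu(J_n)}{\log|J_n|}\ge d .$$
*Then $\dim_HE\ge d$.*

**Proof of Theorem B.** Fix a small $\eta>0$. There are $r_0>0$ and a set $E'\subset E$ of positive $\nu$-measure with the following property. For every $r<r_0$, each point of $E'$ lies in a cylinder $J$ with $r^{1+\eta}\le|J|\le r$ and $\nu(J)\le r^{d-\eta}$.

Let $I$ be an interval of length $r<r_0$. The maximal such cylinders that meet $I$ have disjoint interiors and lie in an interval of length $3r$. Hence $\nu(E'\cap I)\le3r^{d-2\eta}$, and so $\dim_HE\ge d-2\eta$.

(**Q.E.D.** Theorem B.)
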